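\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dgh}{d_{\textnormal{GH}}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Geometric instability for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold. Yau solved the complex
Monge-Amp\`ere equation on $X$ for volume forms that vanish along a
subvariety. We show that in every dimension $n\geq3$ the solution can
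fail to define a distance on $X$. There is a smooth volume form,
vanishing to finite order along a submanifold of codimension two and
positive elsewhere, whose solution contracts a circle to a point. The
metric completion is not homotopy equivalent to $X$. The same collapse
occurs with Ricci curvature bounded above. Consequently, the geometric
stability theorem of Guo-Song-Sturm becomes false when the lower Ricci
bound is replaced by an upper bound, even for $C^\infty$-small
perturbations of the volume form. In contrast, we prove that the
spectrum of the Laplacian is stable with no curvature assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\theta)$ be a compact K\"ahler manifold of complex dimension
$n$. For $p>1$, we follow \cite{GSS1} and write $\cK_\theta(p,K)$ for
the smooth K\"ahler metrics in $[\theta]$ whose volume density has
$L^p$ norm at most $K$. These metrics and their limits solve
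\begin{equation}\label{ma}
 \omega^n=(\theta+\ddbar\varphi)^n=F\theta^n,\qquad
 F\geq0,\qquad \int_XF\theta^n=\int_X\theta^n .
\end{equation}
Yau \cite{Y} solved \eqref{ma} for smooth positive $F$, and also for
densities that vanish along an analytic subvariety. By Ko\l odziej
\cite{Kol1,Kol2}, the normalized potential is unique and continuous
when $F\in L^p$, and it depends continuously on $F$.

Distances can be bounded from above with no curvature assumption
\cite{Li,GPSS1,GPSS2}. Much more is known under a lower Ricci bound,
that is, when $-\log F$ is quasi-plurisubharmonic. In this case
Guo-Song-Sturm \cite{GSS1} prove that $\omega$ induces a distance with
the topology of $X$, and that this distance is stable under $L^1$
perturbations of $F$. They extend these results to klt spaces in
\cite{GSS2}.

Such densities have no zeros. Suppose instead that $F$ may vanish along
a subvariety $Z$, and that $\omega$ is a smooth K\"ahler metric on
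$X\setminus Z$. We denote by $d_\omega$ the continuous extension to
$X\times X$ of the length distance of $(X\setminus Z,\omega)$.
Deruelle-Guedj-Guenancia-Zeriahi \cite{DGGZ} construct this
semi-distance when $F=e^{\psi_+-\psi_-}$, where $\psi_\pm$ are
quasi-plurisubharmonic, smooth off $Z$, and $e^{-\psi_-}\in L^1$. They
ask for its geometric properties \cite[Question 1]{DGGZ}, and they prove
that it separates points if $\psi_+$ has isolated singularities. For
$n=1$ this is part of Reshetnyak's theory of surfaces with bounded
integral curvature \cite{R}. In that theory, in the absence of cusps,
$d_\omega$ is always a distance and varies continuously with the
curvature measures.

The purpose of this paper is to show that both properties fail in
higher dimensions, already for very simple densities.

\subsection{Main results}

\begin{theorem}\label{thm:main1}
For every $n\geq3$ there exist a projective K\"ahler manifold
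$(X,\theta)$ of dimension $n$, a complex submanifold $Z$ of codimension
two, and a density $F$, smooth on $X\setminus Z$ and comparable to a
positive power of $d_\theta(\cdot,Z)$, for which the solution $\omega$
of \eqref{ma} has the following properties.
\begin{enumerate}
\item $\omega$ is a smooth K\"ahler metric on $X\setminus Z$, and
$\omega\leq C\theta$.
\item There is an embedded circle $\Gamma\subset Z$ such that
$d_\omega=0$ on $\Gamma\times\Gamma$.
\item The metric completion of $(X\setminus Z,\omega)$ is not homotopy
equivalent to $X$.
\end{enumerate}
Furthermore, $F$ can be chosen to satisfy either one of the following.
\begin{enumerate}
\item[(a)] $F\in C^\infty(X)$.
\item[(b)] $\log F$ is quasi-plurisubharmonic with analytic
singularities, and $\ric(\omega)\leq C\omega$ on $X\setminus Z$.
\end{enumerate}
\end{theorem}

The manifold is smooth and the class is K\"ahler, so every complex
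subvariety has positive volume in $[\omega]$. The collapse takes place
along a real curve and is not detected by cohomology. Case (b) lies in
the class of \cite{DGGZ} with $\psi_-=0$. Hence their assumption of
isolated singularities cannot be removed, even when the singular set is
a smooth curve.

The densities in Theorem \ref{thm:main1} are arbitrarily small
perturbations of a density for which $\Gamma$ does not collapse. This
leads to a statement about smooth metrics.

\begin{theorem}\label{thm:main2}
For every $n\geq3$ there exist a compact K\"ahler manifold $(X,\theta)$
of dimension $n$, constants $C,c>0$, and smooth K\"ahler metrics
$\omega_j,\omega_j'\in[\theta]$ such that
\[
 \omega_j,\ \omega_j'\leq C\theta,\qquad
 \ric(\omega_j)\leq C\omega_j,\qquad \ric(\omega_j')\leq C\omega_j',
\]
and $(\omega_j')^n/\omega_j^n\to1$ in $C^\infty(X)$, while
\[
 \dgh\bigl((X,\omega_j),(X,\omega_j')\bigr)\geq c\qquad\text{for all }j.
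\]
\end{theorem}

Thus \cite[Corollary 1.1]{GSS1} fails if the Ricci bound is dropped or
reversed. The Ricci forms in Theorem \ref{thm:main2} have uniformly
bounded mass, and their positive parts are bounded. So Reshetnyak's
convergence theorem does not extend to dimensions $n\geq3$ either.

We describe the mechanism. Near $Z=\{w_1=w_2=0\}$ the density is
comparable to $|w_1|^{2N}+|w_2|^{2N}$ with $N$ large. The equation
transverse to $Z$ has two competing regimes, exchanged by
$w_1\leftrightarrow w_2$. We perturb $F$ far from $Z$ so as to favor a
different regime on each side of $\Gamma$. Let $u\geq0$ be a local
potential vanishing on $\Gamma$, and let $W$ be its odd part. If
$\omega$ did not degenerate in the direction of $\Gamma$, then every
blow-up would be a product, and $W=o(u)$. On the other hand, a
subharmonic function built from moment maps shows that $W$ cannot decay
faster than $u^{7/8}$.

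Instability of the symmetric solution is known for the real equation
$\det D^2u=|x|^a$, $a>0$, in the plane, by Daskalopoulos-Savin
\cite{DS}. For real densities vanishing along the boundary of a domain,
Savin \cite{S} proves under general conditions that tangential second
derivatives stay bounded below. This is the conclusion that fails here.
Our blow-up analysis uses sections in the manner of Caffarelli
\cite{C}, and the function $J$ in Section \ref{sec:blow} is modeled on
the linear term of the toric Ding functional \cite{BB}.

The construction uses torus symmetry and two transverse directions. It
does not settle the following question.

\begin{question}
Suppose that $\log F$ is quasi-plurisubharmonic with analytic
singularities. Is $d_\omega$ a distance if $n=2$, or if $F$ vanishes
only along a smooth divisor?
\end{question}

\subsection{Spectral stability without curvature}

Part of the geometry remains stable when no curvature bound is imposed.
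Let $0<\lambda_1(\omega)\leq\lambda_2(\omega)\leq\cdots$ be the nonzero
eigenvalues of $-\Delta_\omega$.

\begin{theorem}\label{thm:main3}
Let $(X,\theta)$ be a compact K\"ahler manifold of dimension $n$. There
exist $\gamma=\gamma(n)>0$ and $C=C(X,\theta,p,K)$ such that for all
$\omega,\omega'\in\cK_\theta(p,K)$,
\[
 \sup_{k\geq1}\left|\frac1{\lambda_k(\omega)}-\frac1{\lambda_k(\omega')}\right|
 \leq C\,\|\omega^n-(\omega')^n\|_{L^1(X)}^{\gamma}.
\]
\end{theorem}

In particular, every current with $L^p$ density has well-defined
numbers $\lambda_k^{-1}$, independent of the regularization in
$\cK_\theta(p,K)$. The two sequences in Theorem \ref{thm:main2} are
asymptotically isospectral. The proof combines the Green's function
estimates of \cite{GPSS1,GT} with the integrated AM-GM inequality used
in \cite[Section 4]{GSS1}. A related estimate for inverse Laplacians,
in terms of the uniform distance between potentials, appears in
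\cite{M}.

\section{Estimates for a degenerate Monge-Amp\`ere equation}\label{sec:setup}

We carry out the construction for $n=3$. The examples with $n>3$ will
be products with $\PP^{n-3}$. Let
\[
 X=E\times\PP^2,\qquad E=\C/\pi(\Z+\sqrt{-1}\Z).
\]
We use the coordinate $w_0=(x+\sqrt{-1}y)/2$ on $E$, so that
$x,y\in\R/2\pi\Z$, and affine coordinates $w=(w_1,w_2)$ on $\PP^2$. Put
\[
 s=\log|w_1|^2,\qquad t=\log|w_2|^2,\qquad z=(s,t),\qquad \sigma z=(t,s),
\]
and
\[
 u_0=\frac{x^2}2+\log(1+e^s+e^t),\qquad \theta=\ddbar u_0 .
\]
Let $Z=E\times\{0\}$ and $\Gamma=Z\cap\{x=0\}$.

Let $N$ be a large even integer. We take $H$ to be one of the functions
\begin{equation}\label{H}
 |w_1|^{2N}+|w_2|^{2N}-\tfrac1{50}|w_1w_2|^N,\qquad
 \bigl(|w_1|^{4N}+|w_2|^{4N}\bigr)^{1/2}.
\end{equation}
They correspond to cases (a) and (b) of Theorem \ref{thm:main1}. In
both cases
\[
 \log H=\tfrac N2(s+t)+\ell\bigl(N(s-t)\bigr),
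\]
with $\ell(\xi)=\log(2\cosh\frac\xi2-\frac1{50})$ or
$\ell(\xi)=\frac12\log(2\cosh\xi)$. The function $\ell$ is even, and
$\ell-|\xi|/2$ and all derivatives of $\ell$ are bounded. Direct
differentiation gives
\begin{equation}\label{profile}
 \ell'\leq\tfrac12+\tfrac1{100},\qquad \ell''\geq-\tfrac1{100},\qquad
 \ell'(\xi)\geq\tfrac12-e^{-2\xi}\quad(\xi\geq10).
\end{equation}

Let $L=\chi(|w|^2)\log(1+|w|^2)$, where $\chi$ is smooth and
nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.
Fix a nonzero $k\in C_c^\infty(\R^2)$ with $k\circ\sigma=-k$ and
$k\geq0$ on $\{s\geq t\}$. Then
\[
 f=-k(z)\sin x
\]
is a smooth function on $X$ that vanishes near $Z$. We scale $k$ so
that $|f|\leq\frac12$ and so that the first and second derivatives of
$\log(1+\epsilon f)$ in $(x,s,t)$ are bounded by $1$ for
$0\leq\epsilon\leq1$. For $\epsilon,\delta\in[0,1]$, define
\begin{equation}\label{Omega}
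 F_{\epsilon,\delta}\,\theta^3
 =c_\delta\,(1+\epsilon f)\,(H^2+\delta)^{1/2}\,e^{-(N+3)L}\,dV .
\end{equation}
Here $dV$ is the Euclidean volume form of $E\times\C^2$, and $c_\delta$
normalizes the total mass. It does not depend on $\epsilon$, since
$\sin x$ has mean zero. The function $F_{\epsilon,\delta}$ is smooth and
positive on $X\setminus Z$, and on all of $X$ if $\delta>0$. Let
$\omega_{\epsilon,\delta}$ be the corresponding solution of \eqref{ma}.

\begin{lemma}\label{lem:reg}
We have $\omega_{\epsilon,\delta}\leq C\theta$, with $C$ independent of
$\epsilon$ and $\delta$. The current $\omega_{\epsilon,0}$ is a smooth
K\"ahler metric on $X\setminus Z$, and
$\omega_{\epsilon,\delta}\to\omega_{\epsilon,0}$ in
$C^\infty_{loc}(X\setminus Z)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By B\l ocki \cite{B}, a smooth solution of \eqref{ma} satisfies
$\omega\leq C\theta$, where $C$ depends only on $(X,\theta)$ and
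$\|F^{1/(n-1)}\|_{C^2}$. The function $(H^2+\varrho^{4N})^{1/4}$ is
smooth for $(w,\varrho)\neq0$ and homogeneous of degree $N\geq2$. Hence
$F_{\epsilon,\delta}^{1/2}$ is uniformly bounded in $C^2$. On compact
subsets of $X\setminus Z$ the equation is then uniformly elliptic, and
the Evans-Krylov and Schauder estimates apply. The limit is
$\omega_{\epsilon,0}$ by Ko\l odziej's stability theorem.
\end{proof}

By uniqueness, the potential $\varphi$ is invariant under translation
in $y$ and under rotation of $w_1$ and $w_2$. Thus $u=u_0+\varphi$ is a
smooth function of $(x,z)\in\R^3$ with $D^2u>0$, increasing in $s$ and
$t$. It solves $\det D^2u=e^A$, where
\begin{equation}\label{A}
 A=s+t+\tfrac12\log(H^2+\delta)-(N+3)L+\log(1+\epsilon f)+\textnormal{const}.
\end{equation}
Uniqueness also gives
\begin{equation}\label{sym}
 u(-x,\sigma z)=u(x,z).
\end{equation}
In particular, the convex function $u_Z(x)=u(x,-\infty,-\infty)$ is
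even. We normalize $u_Z(0)=0$, so that $u\geq u_Z\geq0$.

On invariant functions, $\Delta=\tr_\omega\ddbar$ equals
$u^{ij}\partial_i\partial_j$. We write
$\langle\nabla v,\nabla v'\rangle=u^{ij}v_iv'_j$. Differentiating the
equation gives, for $a\in\{x,s,t\}$,
\begin{equation}\label{ids}
 \Delta u=3,\qquad \Delta u_a=A_a,\qquad
 \langle\nabla u_a,\nabla v\rangle=v_a,\qquad
 \Delta\log u_{aa}\geq\frac{A_{aa}}{u_{aa}}.
\end{equation}
The last inequality follows from
$u^{ik}u^{jl}u_{ija}u_{kla}\geq|\nabla u_{aa}|^2/u_{aa}$.

\begin{lemma}\label{lem:hess}
Let $\alpha=11/10$. If $N$ is sufficiently large, then for all
$\epsilon,\delta\in[0,1]$,
\begin{equation}\label{hess}
 u_{ss}\leq\alpha Nu_s,\qquad u_{tt}\leq\alpha Nu_t,\qquad
 u_s,\ u_t\leq\alpha Nu .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg}, it suffices to prove the first two inequalities
for $\delta>0$. In this case $u_s$, $u_{ss}$, $A_s$ and $A_{ss}$ extend
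smoothly to $X$. The moment map $u_s$ vanishes exactly on the divisor
$\{w_1=0\}$, and $\rho=u_{ss}/u_s$ extends continuously there with
value $1$. Wherever $u_{ss}>0$, \eqref{ids} gives
\[
 \Delta\log\rho\geq\frac{\rho^2-A_s\rho+A_{ss}}{u_{ss}} .
\]
Put $\vartheta=H^2/(H^2+\delta)\in[0,1]$. The first $s$-derivative of
$\frac12\log(H^2+\delta)$ is $\vartheta(\log H)_s$, and the second is
at least $\vartheta(\log H)_{ss}$. Also $L_s\geq0$ and
$|L_{ss}|\leq C_0$, with $C_0$ independent of $N$. By \eqref{profile},
\[
 A_s\leq\tfrac{101}{100}N+2,\qquad
 A_{ss}\geq-\tfrac1{100}N^2-C_0(N+3)-1 .
\]
For large $N$, it follows that $\rho^2-A_s\rho+A_{ss}>0$ whenever
$\rho\geq\alpha N$. Hence $\max_X\rho<\alpha N$. The same argument
applies to $t$. Integrating from $-\infty$ gives the last two
inequalities.
\end{proof}

From now until the end of Section \ref{sec:proof1}, we fix
$\epsilon\in(0,1]$ and let $\omega=\omega_{\epsilon,0}$. Define
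\begin{equation}\label{W}
 W(x,z)=u(x,z)-u(x,\sigma z)=u(x,z)-u(-x,z).
\end{equation}
Since $u_0$ is invariant under $\sigma$, the function $W$ extends
continuously to $X$ and smoothly to $X\setminus Z$. Let
$X_+\subset X\setminus Z$ be the connected open set
$\{0<x<\pi,\ |w_1|>|w_2|\}$, where the second inequality is read in
homogeneous coordinates.

\begin{lemma}\label{lem:sign}
On $X_+$ we have $\Delta W\leq0$ and $W>0$.
\end{lemma}

\begin{proof}
By concavity of $\log\det$,
\[
 \Delta W\leq A(x,z)-A(x,\sigma z)
 =\log\frac{1+\epsilon f}{1-\epsilon f}\leq0\qquad\text{on }X_+,
\]
and the last inequality is strict somewhere. By \eqref{sym} and the
periodicity of $\varphi$, we have $W=0$ on $\partial X_+$. The lemma
follows from the strong maximum principle.
\end{proof}

Fix $r_0\in(0,1)$ so small that $L=f=0$ on
\[
 \cU=\{(x,z)\in\R^3:\ |x|<r_0,\ e^s+e^t<r_0\}.
\]
On $\cU$ we have $A=s+t+\log H+\textnormal{const}$, which does not
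depend on $x$. The following form of the maximum principle lets us
ignore the coordinate divisors. Closures and boundaries are taken in
$\R^3$.

\begin{lemma}\label{lem:max}
Let $D\subset\cU$ be open. If $v\in C^2(D)\cap C(\overline D)$ is
bounded above and $\Delta v\geq0$ in $D$, then
$\sup_Dv\leq\sup_{\partial D}v$.
\end{lemma}

\begin{proof}
The function $s+t$ is harmonic and negative on $\cU$, and it tends to
$-\infty$ at infinity. Apply the usual maximum principle to
$v+\eta(s+t)$ and let $\eta\to0^+$.
\end{proof}

\section{A subharmonic function of slow growth}

Put $\kappa=20^{-4}$. Since $\alpha<2$, we can fix $T\geq10$,
independent of $N$, such that
\[
 \Lambda=e^{\alpha(T+1)}\qquad\text{satisfies}\qquad
 (1+8000\Lambda)e^{-2T}\leq\tfrac1{100}.
\]
We now fix an even $N\geq10^6\Lambda$ for which Lemma \ref{lem:hess}
holds, and define
\begin{equation}\label{h}
 h=u_s^{1/4}-(\Lambda u_t+\kappa u_s)^{1/4}.
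\end{equation}

\begin{lemma}\label{lem:h}
We have $\langle\nabla h,\nabla x\rangle=0$. Furthermore,
\[
 \Delta h\geq\frac N{40}\,u_s^{-3/4}\geq c\,u^{-3/4}
 \qquad\text{on }\cU\cap\{N(s-t)\geq T\}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{ids}, because $h$ is a function
of $u_s$ and $u_t$. On the given region, \eqref{profile} implies
\[
 N(1-e^{-2T})\leq A_s\leq\alpha N,\qquad A_t\leq1+Ne^{-2T}.
\]
By \eqref{ids} and \eqref{hess},
\[
 4u_s^{3/4}\,\Delta u_s^{1/4}=A_s-\frac34\,\frac{u_{ss}}{u_s}
 \geq N\Bigl(1-e^{-2T}-\frac34\alpha\Bigr).
\]
The fourth root is concave and
$\Lambda u_t+\kappa u_s\geq\kappa u_s$, so
\[
 4u_s^{3/4}\,\Delta(\Lambda u_t+\kappa u_s)^{1/4}
 \leq\kappa^{-3/4}\bigl(\Lambda(1+Ne^{-2T})+\kappa\alpha N\bigr).
\]
Here $\kappa^{-3/4}=8000$ and
$1-\frac34\alpha-\kappa^{1/4}\alpha=\frac{12}{100}$. Therefore
\[
 4u_s^{3/4}\Delta h\geq\tfrac{11}{100}N-8000\Lambda\geq\tfrac1{10}N .
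\]
Finally, $u_s\leq\alpha Nu$ by \eqref{hess}.
\end{proof}

\section{Blow-up analysis along the circle}\label{sec:blow}

Throughout this section we assume that, after decreasing $r_0$,
\begin{equation}\label{hyp}
 u_{xx}\geq c_0>0\qquad\text{on }\cU .
\end{equation}
We will show that the blow-ups of $u$ at $\Gamma$ are products. In
Section \ref{sec:proof1} this will lead to a contradiction. The
constants $c,C$ may depend on $N$ and $c_0$, but not on the scale
$\tau$.

\subsection{The reduced potential}

Let $S(\tau)=\{u<\tau\}\subset\R^3$. By \eqref{hyp},
$u_Z\geq c_0x^2/2$ for $|x|\leq r_0$. Since $\omega$ is K\"ahler off
$Z$, we have $u>u_Z$ for $w\neq0$. So $u$ is a proper continuous
function of $(x,w)\in\R\times\C^2$ that vanishes only at the origin.
Fix $\tau_0>0$ with $S(\tau_0)\subset\cU$.

Define
\[
 b(z)=\min_xu(x,z)=u(x_*(z),z).
\]
This function is smooth, $D^2b>0$, $b\circ\sigma=b$, and $\inf b=0$. At
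the point $(x_*(z),z)$ we have $\nabla b=\nabla_zu$ and
$\det D^2b=\det D^2u/u_{xx}$. In particular $|\nabla\log b|\leq C$ by
\eqref{hess}. Lemma \ref{lem:reg} gives $u_{xx}\leq C$ on $\R^3$. As
$u\geq0$, it follows that $|u_x|\leq C\sqrt u$. We also have
\begin{equation}\label{ub}
 x^2\leq Cu\quad\text{on }S(\tau_0),\qquad
 b(z)\leq u(x,z)\leq C(x^2+b(z))\quad\text{if }b(z)<\tau_0 .
\end{equation}

Let $\Pi=\{s\geq t\}$ and $\zeta=(N+1,1)$. Then $A-\zeta\cdot z$ is
bounded on the part of $\cU$ over $\Pi$. Using
$\det D^2u\leq u_{xx}u_{ss}u_{tt}\leq Cu^2$, we obtain
\begin{equation}\label{det}
 c\,e^{\zeta\cdot z}\leq\det D^2b\leq Ce^{\zeta\cdot z},\qquad
 e^{\zeta\cdot z}\leq Cb^2\qquad\text{on }\Pi\cap\{b<\tau_0\}.
\end{equation}
For $\tau>0$, put
\[
 r_\tau(z)=2\log\tau-\zeta\cdot z\qquad(z\in\Pi),
\]
and extend $r_\tau$ to $\R^2$ by $r_\tau\circ\sigma=r_\tau$. By
\eqref{det}, $r_\tau\geq-C$ on $S(\tau)$ for $\tau\leq\tau_0$.

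\begin{lemma}\label{lem:alex}
Let $D\subset\Pi\cap\{b<\tau_0\}$ be convex. If $b\leq\lambda\tau$ and
$r_\tau\leq m$ on $D$, then the area of $D$ satisfies
$|D|\leq C\lambda e^{m/2}$.
\end{lemma}

\begin{proof}
Let $D'\subset D$ be an ellipse. Since $0\leq b\leq\lambda\tau$ on
$D'$, convexity shows that $\nabla b$ maps the concentric ellipse of
half the size into a set of area at most $C\lambda^2\tau^2/|D'|$. By
\eqref{det}, this area is at least $c\tau^2e^{-m}|D'|$. Hence
$|D'|\leq C\lambda e^{m/2}$, and the lemma follows from John's theorem.
\end{proof}

\subsection{The shape of the sections}

Let $b^*$ be the Legendre transform of $b$. Since
$b-\log(1+e^s+e^t)$ is bounded, $\nabla b$ is a diffeomorphism onto the
triangle $\{q_1,q_2>0,\ q_1+q_2<1\}$, with inverse $\nabla b^*$. By
symmetry and monotonicity of $\nabla b$, the inverse maps $\{q_1>q_2\}$
into $\{s>t\}$.

Let $q_\pm=\zeta\pm(0,\frac12)$, and let $\cQ$ be the union of the
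closed discs of radius $\frac14$ centered at $q_+$ and $q_-$. Its
barycenter is $\zeta$. Let $\nu_\tau$ be the image of the normalized
Lebesgue measure of $\cQ$ under $q\mapsto\nabla b^*(\tau q)$. Define
\[
 J(\tau)=\frac1{|\cQ|}\int_\cQ\frac{b^*(\tau q)}\tau\,dq-2\log\tau .
\]
Then
\begin{equation}\label{Jprime}
 \tau J'(\tau)=\frac1\tau\int b\,d\nu_\tau-2 .
\end{equation}
The function $b^*$ is convex and lower semicontinuous with $b^*(0)=0$,
so $b^*(\tau q)\to0$ uniformly on $\cQ$ as $\tau\to0$. Also
$b(\nabla b^*(q))\leq b^*(2q)-2b^*(q)$. Thus for small $\tau$ the
measure $\nu_\tau$ is supported in $\Pi\cap\{b<\tau_0\}$. By
\eqref{det}, its density is at most $Ce^{-r_\tau}$.

\begin{lemma}\label{lem:psi}
For small $\tau$ there is a smooth function $\psi$ such that
\[
 0<\psi\leq C,\qquad \tau\Delta\psi\geq c\,e^{(r_\tau-J(\tau))/6}
 \qquad\text{on }S(\tau).
\]
Consequently, $J(\tau)\geq-C$.
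\end{lemma}

\begin{proof}
The affine functions $l_\pm(z)=q_\pm\cdot z-b^*(\tau q_\pm)/\tau$
satisfy $l_\pm\leq b/\tau$. Hence
\[
 \psi=\frac{x^2}\tau+\sum_\pm\bigl(e^{l_\pm(z)/4}+e^{l_\pm(\sigma z)/4}\bigr)
\]
is uniformly bounded on $S(\tau)$. Jensen's inequality on the two discs
gives $l_++l_-\geq-2(r_\tau+J(\tau))$ on $\Pi$. As $q_+$ and $q_-$ are
linearly independent, on the part of $S(\tau)$ over $\Pi$ we have
\[
 \det D^2\psi\geq c\,\tau^{-1}e^{-(r_\tau+J(\tau))/2},\qquad
 \det D^2u\leq C\tau^2e^{-r_\tau}.
\]
The estimate there follows from
$\Delta\psi\geq3(\det D^2\psi/\det D^2u)^{1/3}$. It holds on the other
half by \eqref{sym}.

Since $r_\tau\geq-C$, the function $C_1e^{J(\tau)/6}\psi-u/\tau$ is
subharmonic on $S(\tau)$ for a suitable $C_1$. Its supremum is
nonnegative because $\inf u=0$, and it is at most $Ce^{J(\tau)/6}-1$ on
the boundary. Lemma \ref{lem:max} gives $J(\tau)\geq-C$.
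\end{proof}

The next lemma provides the centers of the blow-up.

\begin{lemma}\label{lem:center}
For every small $\tau$ we have $J(\tau)\leq C$, and there is
$z_\tau\in\{s>t\}$ such that
\begin{equation}\label{center}
 b(z_\tau)\leq C\tau,\qquad |r_\tau(z_\tau)|\leq C,
\end{equation}
\begin{equation}\label{proper}
 |z-z_\tau|\leq C\Bigl(1+\frac{b(z)}\tau+(r_\tau(z))_+\Bigr)
 \qquad(z\in\Pi).
\end{equation}
For a sequence of $\tau$ tending to zero, we also have
$\nabla b(z_\tau)\in\tau\cQ$.
\end{lemma}

\begin{proof}
Call $\tau$ \emph{good} if $\int b\,d\nu_\tau\leq3\tau$. We first treat
a good $\tau$. For $m\geq0$ and $\lambda\geq1$, Markov's inequality and
Lemma \ref{lem:alex} give
\[
 \nu_\tau\{r_\tau\geq m\}
 \leq\frac3\lambda+C\sum_{j\geq0}e^{-(m+j)}\,\lambda e^{(m+j+1)/2}
 \leq\frac3\lambda+C\lambda e^{-m/2}.
\]
Taking $\lambda=e^{m/4}$, we find $\int(r_\tau)_+\,d\nu_\tau\leq C$.
Thus the function $G=b/\tau+(r_\tau)_+$, which is convex on $\Pi$,
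satisfies $\int G\,d\nu_\tau\leq C$. Choose $z_\tau$ in the support of
$\nu_\tau$ with $G(z_\tau)\leq C$. Then $\nabla b(z_\tau)\in\tau\cQ$,
and \eqref{center} follows from \eqref{det}.

Since $|\nabla\log b|\leq C$, we have $G\leq C_2$ on a half-disc of
radius one centered at $z_\tau$ and contained in $\Pi$. The convex set
$\{z\in\Pi:G\leq C_2+1\}$ contains this half-disc, and it has bounded
area by Lemma \ref{lem:alex}. So it has bounded diameter, and the
convexity of $G$ gives \eqref{proper}. Finally,
$b^*(\tau q)\leq\tau q\cdot\nabla b^*(\tau q)$ implies
\[
 J(\tau)\leq-r_\tau(z_\tau)+C\int|z-z_\tau|\,d\nu_\tau\leq C .
\]

Now fix a small $\tau_*$ and let $\tau<\tau_*$. Let $\tau'$ be the
smallest number in $[\tau,\tau_*]$ that is good or equal to $\tau_*$.
By \eqref{Jprime},
\[
 J(\tau)+\log\frac{\tau'}\tau\leq J(\tau')\leq C .
\]
Hence $J(\tau)\leq C$, and $\tau'\leq C\tau$ by Lemma \ref{lem:psi}.
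For small $\tau$ the number $\tau'$ is therefore good, and we take
$z_\tau=z_{\tau'}$.
\end{proof}

Let $\Sigma_R(\tau)=S(\tau)\cap\{r_\tau\leq R\}$. Subharmonic functions
on $S(\tau)$ are controlled by their values on this set.

\begin{lemma}\label{lem:loc}
For every $\eta\in(0,1)$ there is $R>0$ with the following property.
Let $\tau$ be small, and let $v$ be smooth and subharmonic on $\cU$. If
$v\leq1$ on $S(\tau)$ and $v\leq0$ on $\Sigma_R(\tau)$, then
\[
 v\leq\frac u\tau+\eta\qquad\text{on }S(\tau).
\]
\end{lemma}

\begin{proof}
Let $C_3$ be the upper bound for $\psi$ in Lemma \ref{lem:psi}, and put
$\beta=u/\tau+\eta(1-\psi/C_3)$. Since $J(\tau)\leq C$, we have
$\Delta\beta\leq0$ on $S(\tau)\setminus\Sigma_R(\tau)$ if $R=R(\eta)$
is large. We have $v\leq\beta$ on $\Sigma_R(\tau)$ and on
$\partial S(\tau)$. Hence $v\leq\beta$ on $S(\tau)$ by Lemma
\ref{lem:max}.
\end{proof}

\subsection{The blow-ups are products}

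Let $M(\tau)=\sup_{S(\tau)}u_{xx}$. As $\tau\to0$, it decreases to a
limit $M\geq c_0$. Define
\[
 u_\tau(x,z)=\tau^{-1}u(\sqrt\tau\,x,\ z_\tau+z).
\]

\begin{lemma}\label{lem:product}
Every sequence $\tau\to0$ has a subsequence along which $u_\tau$
converges in $C^\infty_{loc}(\R^3)$ to a function of the form
$\frac12Mx^2+b_\infty(z)$.
\end{lemma}

\begin{proof}
By \eqref{ub}, \eqref{center} and $|\nabla\log b|\leq C$, the functions
$u_\tau$ are locally uniformly bounded. So are their Hessians, by
\eqref{hess} and $u_{xx}\leq C$. On each compact set, for small $\tau$,
\[
 \log\det D^2u_\tau=A(z_\tau+z)-2\log\tau .
\]
The right hand side is bounded in $C^\infty_{loc}$, by \eqref{center}
and the bounds on the derivatives of $\ell$. The equation is therefore
locally uniformly elliptic. By the Evans-Krylov and Schauder estimates,
a subsequence converges smoothly to a function $u_\infty$ with
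$D^2u_\infty>0$.

The function $(u_\infty)_{xx}$ is at most $M$. By \eqref{ids}, it is
subharmonic for the linearized operator of $u_\infty$. Suppose that it
is not identically $M$. Then it is less than $M$ everywhere, by the
strong maximum principle. Take $R$ from Lemma \ref{lem:loc} with
$\eta=\frac14$. By \eqref{ub} and \eqref{proper}, the part of
$\Sigma_R(\tau)$ over $\Pi$ stays in a fixed compact set after
rescaling. Using \eqref{sym} for the other half, we find $c_1>0$ such
that $u_{xx}\leq M-c_1$ on $\Sigma_R(\tau)$ for all small $\tau$ in the
subsequence. Apply Lemma \ref{lem:loc} to
$v=1+(u_{xx}-M(\tau))/c_1$. It gives $v\leq\frac12$ on $S(\tau/4)$,
that is,
\[
 M(\tau/4)\leq M(\tau)-\frac{c_1}2 .
\]
This is impossible as $\tau\to0$.

Hence $u_\infty=\frac12Mx^2+xa(z)+b_\infty(z)$. Since $u_\infty$ is
nondecreasing in $s$ and $t$ for every $x\in\R$, the function $a$ is
constant. Fix $\eta\in(0,1)$. By \eqref{center} and \eqref{proper}, the
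points $z_{\eta\tau}-z_\tau$ stay bounded as $\tau\to0$, and
$u_\tau(0,z_{\eta\tau}-z_\tau)\leq C\eta$. Since
$|\partial_xu_\tau|\leq C\sqrt{u_\tau}$, we get $|a|\leq C\sqrt\eta$.
Thus $a=0$.
\end{proof}

\begin{lemma}\label{lem:conclusion}
Under assumption \eqref{hyp}, the following hold.
\begin{enumerate}
\item $W=o(u)$ uniformly as $u\to0$.
\item There is a sequence $\tau\to0$ such that $u\leq C\tau$ and
$h\geq\tau^{1/4}$ at the point $(\sqrt\tau,z_\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Y=u_x-Mx$ is harmonic on $\cU$, and
$|Y|\leq C_4\sqrt\tau$ on $S(\tau)$. Fix $\eta\in(0,1)$ and take $R$
from Lemma \ref{lem:loc}. By Lemma \ref{lem:product} and \eqref{sym},
there are numbers $e_\tau=o(\sqrt\tau)$ with $e_\tau\geq0$ and
$|Y|\leq e_\tau$ on $\Sigma_R(\tau)$. Applying Lemma \ref{lem:loc} to
$(\pm Y-e_\tau)/(C_4\sqrt\tau)$, we obtain
\[
 |Y|\leq e_\tau+C_4\sqrt\tau\Bigl(\frac u\tau+\eta\Bigr)
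 \qquad\text{on }S(\tau).
\]
At a point where $u$ is small, choose $\tau=u/\eta$. This gives
$|Y|\leq(2C_4\sqrt\eta+o(1))\sqrt u$. Since $\eta$ is arbitrary,
$Y=o(\sqrt u)$. By \eqref{W},
\[
 W(x,z)=\int_{-x}^xY(x',z)\,dx' .
\]
By \eqref{ub}, we have $|x|\leq C\sqrt{u(x,z)}$ and
$u(x',z)\leq Cu(x,z)$ for $|x'|\leq|x|$. This proves (1).

For (2), take the sequence in Lemma \ref{lem:center}. The bound on $u$
follows from \eqref{ub} and \eqref{center}. At $(x_*(z_\tau),z_\tau)$
we have $\nabla_zu\in\tau\cQ$, and $|x_*(z_\tau)|\leq C\sqrt\tau$. For
every blow-up limit, $\nabla_zu_\infty$ does not depend on $x$. Hence
the distance from $\tau^{-1}\nabla_zu(\sqrt\tau,z_\tau)$ to $\cQ$ tends
to zero. For small $\tau$ we thus have $u_s\geq N\tau$ and
$u_t\leq2\tau$ at $(\sqrt\tau,z_\tau)$. Then
$\Lambda u_t+\kappa u_s\leq u_s/16$, and
$h\geq\frac12u_s^{1/4}\geq\tau^{1/4}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

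\begin{lemma}\label{lem:degenerate}
Assumption \eqref{hyp} fails for every $r_0$ and $c_0$.
\end{lemma}

\begin{proof}
Suppose that it holds. We first estimate $h$ in the layer
$0\leq N(s-t)\leq T$, where Lemma \ref{lem:h} does not apply. We use,
in this order, convexity, monotonicity in $t$, Lemma
\ref{lem:conclusion}(1), and $u_{tt}\leq\alpha Nu_t$:
\begin{align*}
 N^{-1}u_s(x,s,t)&\leq u(x,s+\tfrac1N,t)-u(x,s,t)\\
 &\leq u(x,s+\tfrac1N,s)-u(x,s,t)\\
 &=u(x,s,s+\tfrac1N)-u(x,s,t)+o(u)\\
 &\leq N^{-1}\Lambda u_t(x,s,t)+o(u).
\end{align*}
The values of $u$ at all these points are comparable, by \eqref{hess}.
Since the fourth root is subadditive, we conclude that
\begin{equation}\label{layer}
 h\leq o(u^{1/4})\qquad\text{as }u\to0\text{ in }\{0\leq N(s-t)\leq T\}.
\end{equation}

For $x\geq0$ and a small constant $\eta>0$, define
\[
 B=x^{5/4}h-\eta u^{7/8}.
\]
Consider a point of $\cU$ where $B>0$ and $N(s-t)\geq T$. We have
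$|\nabla x|^2=u^{xx}\geq1/u_{xx}\geq c$ and
$\Delta u^{7/8}\leq3u^{-1/8}$. By Lemma \ref{lem:h},
\begin{align*}
 \Delta B&\geq\frac5{16}\,x^{-3/4}h\,|\nabla x|^2+x^{5/4}\Delta h
 -3\eta u^{-1/8}\\
 &\geq u^{-1/8}\left(c_2\eta\,\frac u{x^2}
 +c_2\Bigl(\frac{x^2}u\Bigr)^{5/8}-3\eta\right),
\end{align*}
where $c_2>0$ does not depend on $\eta$. If $x^2/u\leq c_2/3$, the first
term in the bracket is at least $3\eta$. Otherwise the second one is,
provided that $\eta\leq(c_2/3)^{13/8}$. So $\Delta B\geq0$ at such
points. By Lemma \ref{lem:conclusion}(2), we can fix $\eta$ so small
that also
\begin{equation}\label{Bpos}
 B(\sqrt\tau,z_\tau)\geq\tfrac12\tau^{7/8}
\end{equation}
along a sequence $\tau\to0$.

By \eqref{layer} and $x^2\leq Cu$, there is $\tau_1<\tau_0$ such that
$B<0$ on the part of the layer where $x\geq0$ and $u\leq\tau_1$. Then
$B$ is subharmonic on
\[
 D=\{x>0,\ s>t,\ u<\tau_1,\ B>0\}.
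\]
At each point of $\partial D$, either $B=0$ or $u=\tau_1$. At a
boundary point with $u=\tau_1$, the inequality $B\geq0$ forces
\[
 x\geq c,\qquad u_s\geq c,\qquad N(s-t)\geq T .
\]
Since $\omega\leq C\theta$ gives $u_s\leq C|w_1|^2$, these points lie
in a compact subset of $X_+$. By Lemma \ref{lem:sign}, there is $c_3>0$
with $W\geq c_3B$ on $\partial D$. As $W$ is nonnegative and
superharmonic on $D$, Lemma \ref{lem:max} gives $W\geq c_3B$ on $D$.

On the other hand, $W\leq u$ by \eqref{W}. At the points in
\eqref{Bpos} we obtain
\[
 \tfrac12c_3\,\tau^{7/8}\leq W\leq u\leq C\tau ,
\]
which is impossible as $\tau\to0$.
\end{proof}

For a space $X'$, let $[X',S^1]$ be the group of homotopy classes of
maps to the circle. It is a homotopy invariant, and
$[X,S^1]=H^1(X,\Z)=\Z^2$.

\begin{lemma}\label{lem:top}
Let $d$ be a continuous semi-distance on $X$ that vanishes on
$\Gamma\times\Gamma$. Suppose that the quotient map
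$\pi:X\to X_d=X/\{d=0\}$ has connected fibers. Then $[X_d,S^1]$ has
rank at most one.
\end{lemma}

\begin{proof}
Suppose that $g:X_d\to S^1$ is continuous and that
$g\circ\pi=e^{\sqrt{-1}v}$ for a continuous real function $v$. Then $v$
is constant on the fibers of $\pi$, since they are connected. So $v$
descends to $X_d$, and $g$ is null-homotopic. Thus $\pi^*$ embeds
$[X_d,S^1]$ in $H^1(X,\Z)$. Its image consists of classes that vanish on
$\Gamma$, and $[dy]$ does not vanish on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $F=F_{\epsilon,0}$. Assertion (1) is Lemma \ref{lem:reg}. Since
$\omega\leq C\theta$ and $Z$ has real codimension four, the length
distance of $X\setminus Z$ extends to a semi-distance
$d_\omega\leq Cd_\theta$ on $X$.

By Lemma \ref{lem:degenerate}, there are points
$(x_j,s_j,t_j)\to(0,-\infty,-\infty)$ at which $u_{xx}\to0$. The
circles
\[
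 y\longmapsto\Bigl(\tfrac12(x_j+\sqrt{-1}y),\ e^{s_j/2},\ e^{t_j/2}\Bigr)
\]
lie in $X\setminus Z$ and converge uniformly to $\Gamma$. Their
$\omega$-lengths are a fixed multiple of $\sqrt{u_{xx}(x_j,s_j,t_j)}$,
and so they tend to zero. This proves (2).

The metric completion of $(X\setminus Z,\omega)$ is $X_{d_\omega}$. If
two points are at $d_\omega$-distance zero, then they are limits of the
endpoints of curves in $X\setminus Z$ whose lengths tend to zero. A
Hausdorff limit of these curves is a connected set of
$d_\omega$-diameter zero that contains both points. Hence Lemma
\ref{lem:top} applies and gives (3).

The first function in \eqref{H} is a polynomial in $|w_1|^2$ and
$|w_2|^2$, which gives (a). For the second function, $\log F$ differs
near $Z$ from $\frac12\log(|w_1|^{4N}+|w_2|^{4N})$ by a smooth
function. On a fixed neighborhood of $Z$, and away from $Z$ if
$\delta=0$,
\[
 \ric(\omega_{\epsilon,\delta})
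 =-\tfrac12\ddbar\log\bigl(|w_1|^{4N}+|w_2|^{4N}+\delta\bigr)\leq0 .
\]
Outside this neighborhood, $\ric(\omega_{\epsilon,\delta})\leq C\theta$
and $F_{\epsilon,\delta}\geq c$. There we also have
$\omega_{\epsilon,\delta}\geq c\theta$, by Lemma \ref{lem:reg}.
Therefore
\begin{equation}\label{ricup}
 \ric(\omega_{\epsilon,\delta})\leq C\omega_{\epsilon,\delta}
\end{equation}
uniformly in $\epsilon$ and $\delta$, which gives (b).

For $n>3$, take the product with the Fubini-Study metric on
$\PP^{n-3}$. The circle $\Gamma\times\{\textnormal{pt}\}$ is collapsed,
and the proof of (3) is unchanged.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}

We use the second function in \eqref{H}. As before, for $n>3$ we take
products with $\PP^{n-3}$. By Lemma \ref{lem:reg}, the distance
functions of the metrics $\omega_{\epsilon,\delta}$ are uniformly
Lipschitz with respect to $d_\theta$, and
\[
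 \limsup_{\delta\to0}d_{\omega_{\epsilon,\delta}}\leq d_{\omega_{\epsilon,0}} .
\]
The collapse of $\Gamma$ was proved for every $\epsilon\in(0,1]$. So we
can choose $\delta_j>0$ such that $\Gamma$ has diameter at most $1/j$
for the distance of $\omega_{1/j,\delta_j}$. Put
\[
 \omega_j=\omega_{0,\delta_j},\qquad \omega_j'=\omega_{1/j,\delta_j}.
\]
The upper bounds for the metrics and their Ricci forms follow from
Lemma \ref{lem:reg} and \eqref{ricup}. By \eqref{Omega},
\[
 \frac{(\omega_j')^n}{\omega_j^n}=1+\frac fj\longrightarrow1
 \qquad\text{in }C^\infty(X).
\]

After passing to a subsequence, $d_{\omega_j}$ and $d_{\omega_j'}$
converge uniformly to semi-distances $d$ and $d'$. The
Gromov-Hausdorff limits are $X_d$ and $X_{d'}$. Since $F_{0,\delta}$ is
constant along $E$, the metric $\omega_j$ is the product of the flat
metric on $E$ with a metric on the remaining factor. Hence $X_d$
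retracts onto $E$, and $[X_d,S^1]$ has rank at least two.

The semi-distance $d'$ vanishes on $\Gamma\times\Gamma$. Taking
Hausdorff limits of minimizing $\omega_j'$-geodesics shows that the
fibers of $X\to X_{d'}$ are connected. By Lemma \ref{lem:top},
$[X_{d'},S^1]$ has rank at most one. The two compact limits are
therefore not isometric. After discarding finitely many terms, this
proves Theorem \ref{thm:main2}. \qed

\section{Proof of Theorem \ref{thm:main3}}

In this section $(X,\theta)$ is any compact K\"ahler manifold, scaled
so that $\int_X\theta^n=1$. The following lemma says that the
Monge-Amp\`ere operator is close to its linearization in $L^1$,
uniformly in the metric.

\begin{lemma}\label{lem:lin}
Let $\omega_1,\omega_2\in[\theta]$ be K\"ahler metrics, and let
$P=\omega_2^n/\omega_1^n$. Then
\[
 \int_X\bigl|\tr_{\omega_1}\omega_2-n-(P-1)\bigr|\,\omega_1^n
 \leq C_n\int_X\min\bigl(|P-1|,|P-1|^2\bigr)\,\omega_1^n .
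\]
\end{lemma}

\begin{proof}
The function inside the absolute value has integral zero. It is the
difference of the nonnegative functions
$\tr_{\omega_1}\omega_2-nP^{1/n}$ and $P-1-n(P^{1/n}-1)$. So its $L^1$
norm is at most twice the integral of the second one, which is bounded
pointwise by $C_n\min(|P-1|,|P-1|^2)$.
\end{proof}

Put $\mu=\omega^n$, $\mu'=(\omega')^n$, $m=\min(\mu,\mu')$ and
$q=\|\mu-\mu'\|_{L^1}$. Let $G$ be the operator that inverts
$-\Delta_\omega$ on functions of $\mu$-mean zero and annihilates
constants. Write $G(x,y)$ for its kernel with respect to $\mu$, and
define $G'$ in the same way. Fix $1<a<\frac n{n-1}$. By
\cite[Theorem A]{GT},
\begin{equation}\label{green}
 \sup_x\|G(x,\cdot)\|_{L^a(\mu)}+\sup_x\|G'(x,\cdot)\|_{L^a(\mu')}
 \leq C(X,\theta,p,K).
\end{equation}
In particular, $G$ and $G'$ are uniformly bounded on $L^1$, $L^2$ and
$L^\infty$. We may therefore assume $0<q\leq\frac1{16}$.

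\begin{lemma}\label{lem:green}
If $g\in C^\infty(X)$ and $|g|\leq1$, then
$\|Gg-G'g\|_{L^1(m)}\leq C\sqrt q$.
\end{lemma}

\begin{proof}
Let $g_0=g-\int g\,d\mu$ and $\varepsilon=\sqrt q$. By Yau's theorem,
there is a K\"ahler metric
$\tilde\omega=\omega+\varepsilon\ddbar v$ with
$\tilde\omega^n=(1-\varepsilon g_0)\mu$. Applying Lemma \ref{lem:lin}
to $(\omega,\tilde\omega)$, $(\omega',\tilde\omega)$ and
$(\omega',\omega)$ gives
\begin{align*}
 \|\tr_\omega\tilde\omega-n+\varepsilon g_0\|_{L^1(\mu)}&\leq C\varepsilon^2,\\
 \|\tr_{\omega'}\tilde\omega-n+\varepsilon g_0\|_{L^1(\mu')}&\leq C(q+\varepsilon^2),\\
 \|\tr_{\omega'}\omega-n\|_{L^1(\mu')}&\leq Cq .
\end{align*}
So the same function $v$ almost solves both Laplace equations:
\[
 \|\Delta_\omega v+g_0\|_{L^1(\mu)}+\|\Delta_{\omega'}v+g_0\|_{L^1(\mu')}
 \leq C\sqrt q .
\]
Applying $G$ and $G'$, we find a constant $c$ with
$\|Gg-G'g-c\|_{L^1(m)}\leq C\sqrt q$. The functions $Gg$ and $G'g$ are
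uniformly bounded, and they have mean zero for $\mu$ and $\mu'$
respectively. Hence their integrals against $m$ are $O(q)$, and
$|c|\leq C\sqrt q$.
\end{proof}

Let $G_m$ and $G'_m$ be the integral operators on $L^2(m)$ with kernels
$G(x,y)$ and $G'(x,y)$. The measures $\mu-m$ and $\mu'-m$ have mass at
most $q$. By Lemma \ref{lem:green}, \eqref{green} and approximation,
\[
 \|G_m-G'_m\|_{L^\infty(m)\to L^1(m)}\leq C\sqrt q .
\]
By \eqref{green} and symmetry, the operators $G,G',G_m,G'_m$ are
uniformly bounded from $L^1$ to $L^a$ and from $L^{a/(a-1)}$ to
$L^\infty$. By the Riesz-Thorin theorem, they are uniformly bounded
from $L^{2a/(2a-1)}$ to $L^{2a}$. A second interpolation gives
\[
 \|G_m-G'_m\|_{L^2(m)\to L^2(m)}\leq Cq^\gamma,\qquad
 \gamma=\frac{a-1}{4a-2}.
\]

Let $\phi=(dm/d\mu)^{1/2}\in(0,1]$. Then $G_m$ is unitarily equivalent
to $\phi G\phi$ acting on $L^2(\mu)$. Since $\int(1-\phi)\,d\mu\leq q$,
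H\"older's inequality gives
\[
 \|G-\phi G\phi\|_{L^2\to L^2}
 \leq2\|1-\phi\|_{L^{2a/(a-1)}}\|G\|_{L^2\to L^{2a}}
 \leq Cq^{\frac{a-1}{2a}}\leq Cq^\gamma .
\]
The same estimate holds for $G'$. The $k$-th largest eigenvalues of two
nonnegative compact self-adjoint operators differ by at most the norm
of their difference. Since the $k$-th largest eigenvalue of $G$ is
$\lambda_k(\omega)^{-1}$, Theorem \ref{thm:main3} follows. \qed

\end{document}
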